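\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]

\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cu}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\bmd}{\mathbf{bmd}}
\newcommand{\com}{\mathbf{com}}
\newcommand{\fmod}{\mathbf{mod}}

\begin{document}

\title{A short proof of the canonical Tannaka duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hayashi's theorem that every split finite
semisimple tensor category is the comodule category of a canonical face
algebra. A naturality argument shows that the matrix coefficients of the
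fiber functor multiply like paths in a graph, and all the axioms are read
off from this rule.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CC$ be a split finite semisimple tensor category over a field $\K$,
with simple objects indexed by a set $\V$. Hayashi's canonical Tannaka
duality \cite[Theorem 4.1]{Hayashi} produces a $\V$-face algebra
$C(\Omega_0)$ and an equivalence of tensor categories $\Omega_0$ from $\CC$
onto its finite-dimensional comodules. The field is arbitrary, the unit
object need not be simple, and duals are not required. If $\CC$ is rigid,
then $C(\Omega_0)$ has a bijective antipode.

The original proof forms a coend and makes it a monoid in a monoidal
category of ``dressed coalgebras''. Later proofs use reconstruction
theorems for bialgebroids or for separable Frobenius functors, which carry
a lax and an oplax monoidal structure tied together by further axioms (see
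\cite{Szlachanyi}, \cite{Ostrik}, \cite{Pfeiffer1}, \cite{McCurdy},
\cite{BaiZhang}, and \cite{DT} for a $C^*$-version).

In this note, we give a proof that needs none of these notions and quotes
no reconstruction theorem. We view a basis of $\Omega_0(X)$ as the edge set
of a graph on $\V$, and show that the matrix coefficients of the natural
endomorphisms of $\Omega_0$ can be multiplied by concatenating edges:
\[
 e^p_q\, e^{p'}_{q'}=e^{pp'}_{qq'} .
\]
The consistency of this rule takes one paragraph. Each axiom of a face
algebra is then a one-line computation with paths, and the equivalence
comes from the module theory of a product of matrix algebras.

The functor, the face algebra and the formulas are not new. The path rule
is the one that defines Hayashi's face algebra of a graph
(cf.\ \cite{HayashiIRF}). The closest work is that of Pfeiffer
\cite{Pfeiffer2}, who writes down the operations of $C(\Omega_0)$,
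including the antipode formula below, and deduces from the reconstruction
theorem that $C(\Omega_0)$ is a quotient of the face algebra of a graph.
The algebra of natural endomorphisms is used in \cite{ENO} and \cite{CE},
and our consistency argument is a transposed form of the usual
construction of its coproduct. Our contribution is to reverse Pfeiffer's
order of deduction: we prove the path rule first, and use it in place of
the reconstruction machinery.

Section 2 contains the definitions. Section 3 proves the path rule and its
consequences for any monoidal functor into bimodules. Section 4 applies
this to $\Omega_0$ and ends with the main theorem.

We write $\fmod(A)$, $\bmd(A)$ and $\com(C)$ for the categories of
finite-dimensional left $A$-modules, $A$-bimodules and right
$C$-comodules, and we use Sweedler's notation, with
$\rho(m)=\sum m_{(0)}\otimes m_{(1)}$ for a coaction. Monoidal functors are
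strong. Associativity and unit constraints are suppressed, as the coherence
theorem allows (cf.\ \cite{MacLane}). A \emph{tensor category} is a
$\K$-linear abelian monoidal category whose tensor product is bilinear on
morphisms. (The definition in \cite{Hayashi} says bi-additive, but
bilinearity is used there, and it is necessary because it holds for
comodules.)

\section{Preliminary}

Let $\V$ be a finite non-empty set, and let $R$ be the algebra having the
elements of $\V$ as a basis of orthogonal idempotents. Define a linear form
$\tr$ on $R$ by $\tr(\lambda)=1$ $(\lambda\in\V)$. Let $E$ be the algebra
with a basis of orthogonal idempotents $\lambda^\circ\mu$
$(\lambda,\mu\in\V)$, made into a coalgebra by
\[
 \Delta(\lambda^\circ\mu)=\sum_{\nu}\lambda^\circ\nu\otimes\nu^\circ\mu,
 \qquad \cu(\lambda^\circ\mu)=\delta_{\lambda\mu}.
\]
In $E$ we put $\lambda^\circ=\sum_\mu\lambda^\circ\mu$ and
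$\mu=\sum_\lambda\lambda^\circ\mu$.

A \emph{$\V$-face algebra} is a space $\HH$ with an algebra structure, a
coalgebra structure and a map $E\to\HH$ preserving both, such that
\begin{equation}\label{face}
 \Delta(xy)=\Delta(x)\Delta(y),\qquad
 \cu(xy)=\sum_\nu\cu(x\nu)\,\cu(\nu^\circ y)\qquad(x,y\in\HH).
\end{equation}
An \emph{antipode} is a linear map $S\colon\HH\to\HH$ with
\begin{gather}
 \sum x_{(1)}S(x_{(2)})=\sum_\nu\cu(\nu x)\,\nu^\circ,\qquad
 \sum S(x_{(1)})x_{(2)}=\sum_\nu\cu(x\nu)\,\nu,\label{S1}\\
 \sum S(x_{(1)})x_{(2)}S(x_{(3)})=S(x).\label{S2}
\end{gather}
The tensor structure of $\com(\HH)$ is defined as follows. A comodule is an
$R$-bimodule through
\begin{equation}\label{bimod}
 \lambda m\mu=\sum m_{(0)}\,\cu(\lambda m_{(1)}\mu).
\end{equation}
The tensor product is $M\otimes_RN$, the unit is $R$, the constraints are
those of $\bmd(R)$, and the coactions are
\begin{equation}\label{tensor}
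 \rho(m\otimes n)=\sum(m_{(0)}\otimes n_{(0)})\otimes m_{(1)}n_{(1)},
 \qquad
 \rho(\mu)=\sum_\lambda\lambda\otimes\lambda^\circ\mu .
\end{equation}

By a \emph{graph} of a bimodule $M\in\bmd(R)$ we mean a basis $G$ such that
each $p\in G$ lies in one of the spaces $\lambda M\mu$. We regard $p$ as an
edge from $s(p)=\lambda$ to $r(p)=\mu$. Graphs exist, since
$M=\bigoplus\lambda M\mu$. If $G'$ is a graph of $N$, then the elements
$p\otimes p'$ with $r(p)=s(p')$ form a graph of $M\otimes_RN$, and the
other $p\otimes p'$ are zero. A left dual of $M$ in $\bmd(R)$ is obtained
by reversing the edges. It has a graph $\{\bar p\mid p\in G\}$ with
$s(\bar p)=r(p)$ and $r(\bar p)=s(p)$, and the duality maps are
\begin{equation}\label{dual}
 \lambda\mapsto\sum_{s(p)=\lambda}p\otimes\bar p,
 \qquad
 \bar p\otimes q\mapsto\delta_{pq}\,r(q).
\end{equation}

\section{The path rule}

Let $\CC$ be an essentially small monoidal category with unit $I$, and let
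$\Omega\colon\CC\to\bmd(R)$ be a monoidal functor. We identify $\Omega(I)$
with $R$, and write $mn$ for the image of $m\otimes n$ under the structure
isomorphism
$\varphi_2\colon\Omega(X)\otimes_R\Omega(Y)\to\Omega(X\otimes Y)$. This
product is associative, and it is the action of $R$ when $X$ or $Y$ is $I$.
If $G$ and $G'$ are graphs of $\Omega(X)$ and $\Omega(Y)$, then
\[
 GG'=\{pp'\mid p\in G,\ p'\in G',\ r(p)=s(p')\}
\]
is a graph of $\Omega(X\otimes Y)$, and $pp'=0$ when $r(p)\ne s(p')$.

Let $A$ be the algebra of natural endomorphisms of $\Omega$, regarded as a
functor to vector spaces. Each $\Omega(X)$ is an $A$-module, and each
$\Omega(f)$ is $A$-linear. A graph $G$ of $\Omega(X)$ has \emph{matrix
coefficients} $e^p_q\in A^*$ $(p,q\in G)$, defined by
\[
 a\,q=\sum_{p\in G}e^p_q(a)\,p\qquad(a\in A).
\]
They depend on $G$, which is left understood. (Suppressing the constraints
of $\CC$ does not affect them, since $\Omega$ turns the constraints into
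$A$-linear isomorphisms.) Let $\HH(\Omega)=\HH\subset A^*$ be the span of
the $e^p_q$ for all $X$ and $G$. As for any family of finite-dimensional
modules, the transposes of the product and the unit of $A$ make $\HH$ a
coalgebra, and each $\Omega(X)$ is an $\HH$-comodule:
\begin{equation}\label{coalg}
 \Delta(e^p_q)=\sum_{t\in G}e^p_t\otimes e^t_q,\qquad
 \cu(e^p_q)=\delta_{pq},\qquad
 \rho(q)=\sum_{p\in G}p\otimes e^p_q .
\end{equation}
The coaction is characterized by $am=\sum m_{(1)}(a)\,m_{(0)}$. Hence it is
independent of $G$, and each $\Omega(f)$ is a comodule map.

The main step is the following claim. \emph{There is a unique bilinear
product on $\HH$ such that, for all $X$, $Y$, $G$, $G'$ as above,}
\begin{equation}\label{path}
 e^p_q\,e^{p'}_{q'}=e^{pp'}_{qq'}\qquad(p,q\in G,\ p',q'\in G').
\end{equation}
Here the right-hand side refers to the graph $GG'$, and means $0$ if
$pp'=0$ or $qq'=0$.

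To prove this, fix $Y$, $G'$, $p'$, $q'$ and $a\in A$. For
$n\in\Omega(Y)$, let $n_{p'}\in\K$ be the coefficient of $p'$ in $n$.
Consider the composite
\[
 b_X\colon\ \Omega(X)\xrightarrow{\ m\mapsto mq'\ }\Omega(X\otimes Y)
 \xrightarrow{\ a\ }\Omega(X\otimes Y)
 \xrightarrow{\ mn\mapsto n_{p'}\,m\,s(p')\ }\Omega(X).
\]
The last arrow is well defined, because $\varphi_2$ is invertible and
$n\mapsto n_{p'}s(p')$ is a map of left $R$-modules. It sends
$tt'\in GG'$ to $\delta_{t'p'}\,t$. All three arrows are natural in $X$, so
$b=(b_X)$ is an element of $A$, and by construction
\[
 e^p_q(b)=e^{pp'}_{qq'}(a)\qquad\text{for all }X,\ G,\ p,\ q .
\]
Thus any linear relation $\sum_i c_i\,e^{p_i}_{q_i}=0$, evaluated at $b$,
gives $\sum_i c_i\,e^{p_ip'}_{q_iq'}(a)=0$, and this holds for every $a$.
So the right-hand side of \eqref{path} respects all linear relations among
the first factors. Exchanging left and right, we see that it respects those
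among the second factors too. Since the coefficients span $\HH$, the claim
follows.

Now we read off the axioms. The product is associative, since both
bracketings of $e^p_q\,e^{p'}_{q'}\,e^{p''}_{q''}$ equal
$e^{pp'p''}_{qq'q''}$. For the graph $\V$ of $\Omega(I)=R$, the rule
\eqref{path} becomes
\begin{equation}\label{idem}
 e^\lambda_\mu\,e^p_q=\delta_{\lambda,s(p)}\delta_{\mu,s(q)}\,e^p_q,\qquad
 e^p_q\,e^\lambda_\mu=\delta_{\lambda,r(p)}\delta_{\mu,r(q)}\,e^p_q .
\end{equation}
So the $e^\lambda_\mu$ are orthogonal idempotents whose sum is a unit of
$\HH$. Together with \eqref{coalg}, this shows that
$\lambda^\circ\mu\mapsto e^\lambda_\mu$ is a map $E\to\HH$ of algebras and
of coalgebras. The two identities \eqref{face} are
\begin{gather*}
 \Delta(e^p_q\,e^{p'}_{q'})
 =\sum_{tt'\in GG'}e^{pp'}_{tt'}\otimes e^{tt'}_{qq'}
 =\sum_{t,t'}e^p_t\,e^{p'}_{t'}\otimes e^t_q\,e^{t'}_{q'}
 =\Delta(e^p_q)\,\Delta(e^{p'}_{q'}),\\
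 \cu(e^p_q\,e^{p'}_{q'})=\delta_{pq}\,\delta_{r(q),s(p')}\,\delta_{p'q'}
 =\sum_\nu\cu(e^p_q\,\nu)\,\cu(\nu^\circ e^{p'}_{q'}).
\end{gather*}
Hence $\HH$ is a $\V$-face algebra. Moreover, \eqref{coalg}--\eqref{idem}
give
\begin{equation}\label{colin}
 \sum_p p\,\cu(\lambda e^p_q\mu)=\lambda q\mu,\qquad
 \rho(qq')=\sum_{p,p'}pp'\otimes e^p_q\,e^{p'}_{q'},\qquad
 \rho(\mu)=\sum_\lambda\lambda\otimes e^\lambda_\mu .
\end{equation}
The first identity says that \eqref{bimod} is the given bimodule structure
of $\Omega(X)$. The other two say that $\varphi_2$ and the identification
$R=\Omega(I)$ are comodule maps for the coactions \eqref{tensor}. So
$\Omega$ lifts to a monoidal functor $\CC\to\com(\HH)$.

Finally, assume that $\CC$ is rigid. Let $X^\vee$ be a left dual of $X$,
with maps $\coev\colon I\to X\otimes X^\vee$ and
$\ev\colon X^\vee\otimes X\to I$, and put $u=\Omega(\coev)$ and
$v=\Omega(\ev)$. Monoidal functors preserve duals, and duals are unique up
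to isomorphism. So by \eqref{dual}, each graph $G$ of $\Omega(X)$ has a
reversed graph $\{\bar p\}$ in $\Omega(X^\vee)$ with
\[
 u(\lambda)=\sum_{s(p)=\lambda}p\bar p,\qquad
 v(\bar pq)=\delta_{pq}\,r(q).
\]
The pairing $\langle n,m\rangle=\tr\,v(nm)$ satisfies
$\langle\bar p,q\rangle=\delta_{pq}$, and so identifies $\Omega(X^\vee)$
with $\Omega(X)^*$. This identification is natural in $X$, since
$\ev\circ(f^\vee\otimes\id)=\ev\circ(\id\otimes f)$. Hence, for $a\in A$,
the transposes of the maps $a_{X^\vee}$ form an element $\sigma(a)\in A$,
and $e^p_q(\sigma(a))=\langle a\bar p,q\rangle=e^{\bar q}_{\bar p}(a)$.
Therefore $x\mapsto x\circ\sigma$ is a linear map $S\colon\HH\to\HH$, with
\[
 S(e^p_q)=e^{\bar q}_{\bar p}.
\]
The functor $X\mapsto X^\vee$ is an anti-equivalence of $\CC$. It follows
that $\sigma$ is bijective, so $S$ is injective. It also follows that every
object is isomorphic to some $X^\vee$, so $S$ is surjective.

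By \eqref{colin}, applying the comodule maps $u$ and $v$ to $1$ and to
$\bar pq$ gives
\[
 \sum_{p,q,t}p\bar q\otimes e^p_t\,e^{\bar q}_{\bar t}
 =\sum_p p\bar p\otimes s(p)^\circ,\qquad
 \sum_t r(t)\otimes e^{\bar t}_{\bar p}\,e^t_q
 =\delta_{pq}\sum_\lambda\lambda\otimes e^\lambda_{r(q)} .
\]
Compare the coefficients of $p\bar q$ in the first identity, and apply
$\tr\otimes\id$ to the second. We get
\begin{equation}\label{anti}
 \sum_te^p_t\,S(e^t_q)=\delta_{pq}\,s(q)^\circ,\qquad
 \sum_tS(e^p_t)\,e^t_q=\delta_{pq}\,r(q).
\end{equation}
(If $p\bar q=0$, both sides of the first formula vanish, by \eqref{path}.)
By \eqref{idem}, these are the axioms \eqref{S1} for $x=e^p_q$. By the
first formula of \eqref{anti}, the left-hand side of \eqref{S2} is
$e^{\bar q}_{\bar p}\,s(q)^\circ$. This equals $S(e^p_q)$, because
$r(\bar q)=s(q)$. We have proved the following.

\begin{thm}\label{general}
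Let $\Omega$ be a monoidal functor from an essentially small monoidal
category $\CC$ to $\bmd(R)$. Then \eqref{coalg} and \eqref{path} make
$\HH(\Omega)$ a $\V$-face algebra, and $\Omega$ lifts to a monoidal functor
$\CC\to\com(\HH(\Omega))$. If $\CC$ is rigid, then $\HH(\Omega)$ has a
bijective antipode.
\end{thm}

\noindent
{\it Remark}. The face algebra $\HH(\Omega)$ is Hayashi's $C(\Omega)$. The
latter is the quotient of $\bigoplus_X\Omega(X)^*\otimes\Omega(X)$ by the
relations $\Omega(f)^*\xi\otimes m=\xi\otimes\Omega(f)m$. A linear form on
this quotient is exactly an element of $A$. So $C(\Omega)$ embeds in its
double dual $A^*$, with $p^*\otimes q\mapsto e^p_q$, where $\{p^*\}$ is the
basis dual to $G$. Hayashi's coalgebra structure and face idempotents then
become \eqref{coalg} and \eqref{idem}, and his product, which applies
$\varphi_2$ to both tensor factors, becomes \eqref{path}.

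In particular, Theorem \ref{general} also gives the $\V$-Tannaka duality
\cite[Theorem 3.1]{Hayashi}. For this one adds, as Hayashi does, the
classical theorem that a faithful exact $\K$-linear functor from an
essentially small $\K$-linear abelian category to $\fmod(\K)$ lifts to an
equivalence with the finite-dimensional comodules of its coend
(cf.\ \cite{Schauenburg}). We do not use that theorem below.

\section{The canonical duality}

Let $\CC$ be a \emph{split finite semisimple} tensor category. This means
that every object is a finite direct sum of objects from a finite family
$\{L_\lambda\mid\lambda\in\V\}$, that $\CC(L_\lambda,L_\lambda)$ is
one-dimensional, and that $\CC(L_\lambda,L_\mu)=0$ for $\lambda\ne\mu$.
Hayashi's $\K$-linear functor $\Omega_0\colon\CC\to\bmd(R)$ is given by
\[
 \lambda\Omega_0(X)\mu=\CC(L_\mu,L_\lambda\otimes X),\qquad
 \Omega_0(f)m=(\id\otimes f)\circ m .
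\]
We identify $\Omega_0(I)$ with $R$ by $\id_{L_\lambda}\mapsto\lambda$, and
define $\varphi_2$ by
\[
 mn=(m\otimes\id_Y)\circ n\qquad
 (m\in\lambda\Omega_0(X)\nu,\ n\in\nu\Omega_0(Y)\mu).
\]
This product is natural in $X$ and $Y$, and it is the action of $R$ when
$X$ or $Y$ is $I$. It is associative, since both bracketings of $lmn$ equal
$(l\otimes\id\otimes\id)\circ(m\otimes\id)\circ n$.

To see that $\varphi_2$ is bijective, decompose each $L_\lambda\otimes X$
into simple objects. The inclusions
$p\colon L_{r(p)}\to L_{s(p)}\otimes X$ of the summands form a graph of
$\Omega_0(X)$. Tensoring the decomposition with $Y$ and applying
$\CC(L_\mu,-)$, we obtain a bijection
\[
 \bigoplus_{s(p)=\lambda}\CC(L_\mu,L_{r(p)}\otimes Y)\to
 \CC(L_\mu,L_\lambda\otimes X\otimes Y),\qquad (n_p)\mapsto\sum_p p\,n_p .
\]
This is the $(\lambda,\mu)$-component of $\varphi_2$. Hence $\Omega_0$ is
monoidal, and Theorem \ref{general} applies to it.

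It remains to show that $\Omega_0\colon\CC\to\com(\HH)$ is an equivalence.
Put $M_\kappa=\Omega_0(L_\kappa)$. Since $I\otimes L_\kappa\ne0$ and $I$ is
a sum of simple objects, some $L_\lambda\otimes L_\kappa$ is non-zero, and
so $M_\kappa\ne0$. The natural map
\[
 \bigoplus_\kappa M_\kappa\otimes\CC(L_\kappa,X)\to\Omega_0(X),\qquad
 m\otimes f\mapsto\Omega_0(f)m
\]
is bijective for simple $X$, hence for all $X$. By naturality, an element
$a\in A$ acts on the left-hand side as
$\bigoplus_\kappa a_{L_\kappa}\otimes\id$. Conversely, any family of
endomorphisms of the $M_\kappa$ defines an element of $A$ by this formula.
Therefore
\[
 A=\prod_{\kappa\in\V}\End_\K(M_\kappa).
\]
The matrix coefficients of the $M_\kappa$ form a basis of $A^*$. So
$\HH=A^*$ and $\com(\HH)=\fmod(A)$. Every object of $\fmod(A)$ is a direct
sum of $M_\kappa$'s, and $\Hom_A(M_\lambda,M_\mu)$ is $\K\,\id$ or $0$
according as $\lambda=\mu$ or not. Thus the $\K$-linear functor $\Omega_0$
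is essentially surjective and fully faithful. (In particular, \eqref{colin}
confirms that \eqref{bimod} and \eqref{tensor} are well defined for all
objects of $\com(\HH)$.)

The rule \eqref{path} holds for all graphs at once, so the construction
involves no choice other than that of the $L_\lambda$. This completes the
proof of the main theorem.

\begin{thm}[Hayashi]
Let $\CC$ be a split finite semisimple tensor category over a field $\K$.
Then $C(\Omega_0)=\HH(\Omega_0)$ is a finite-dimensional $\V$-face algebra,
canonically attached to $\CC$ and its simple objects, and
\[
 \Omega_0\colon\CC\to\com(C(\Omega_0))
\]
is an equivalence of tensor categories. If $\CC$ is rigid, then
$C(\Omega_0)$ has a bijective antipode.
\end{thm}

\noindent
{\it Example}. Let $\Gamma$ be a finite monoid, and let $\CC$ be the
category of finite-dimensional $\Gamma$-graded spaces, with associativity
constraint given by a normalized $3$-cocycle
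$\omega\colon\Gamma^3\to\K^\times$. The bimodule $\Omega_0(L_g)$ has one
edge $p_{a,g}$ from $a$ to $ag$ for each $a\in\Gamma$. Write $e^a_b[g]$ for
its matrix coefficients; these form a basis of $C(\Omega_0)$. Restoring the
constraint, we have $p_{a,g}\,p_{ag,h}=\omega(a,g,h)\,p_{a,gh}$, and so
\eqref{path} reads
\[
 e^a_b[g]\,e^c_d[h]=\delta_{ag,c}\,\delta_{bg,d}\,
 \frac{\omega(b,g,h)}{\omega(a,g,h)}\,e^a_b[gh].
\]
When $\Gamma$ is a group and $\omega=1$, this is the example at the end of
\cite{Hayashi}.

\end{document}
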